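# AN EXISTENCE THEOREM FOR MINIMAL ELEMENTARY QUANTUM HALL FLUIDS, WITH $ADE$ EXCEPTIONS

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION AND THE EXISTENCE PROBLEM

A cold two-dimensional electron gas in a strong transverse magnetic field can form an incompressible state, called a quantum Hall (QH) fluid. Its Hall conductivity, in units of $e^2/h$, is a rational number $\sigma=n/d$, which we always write in lowest terms. If the fluid is abelian and all its edge currents circulate in the same sense, its large-scale physics is encoded in a Euclidean lattice.$^{1-4}$ The dimension $N$ of the lattice is the number of edge channels. We ask which pairs $(\sigma,N)$ belong to fluids that have the fewest possible anyons and do not split into independent subfluids.

**Quantum Hall Lattices.** All lattices below are positive definite. We call $x^2=(x,x)$ the *norm* of $x$, and a vector of norm 2 a *root*. The lattice of rank one with a generator of norm $a$ is $\langle a\rangle$.

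A *QH lattice* is an integral lattice $\Gamma$ together with a primitive vector $Q\in\Gamma^*$ such that the electric charge $Q(x)=(Q,x)$ satisfies
$$Q(x)\equiv x^2 \pmod 2\qquad\text{for all }x\in\Gamma .$$
Its Hall fraction is $\sigma=Q^2$. It is *minimal* if $\det\Gamma=d$. We write $\mathcal M_N(\sigma)$ for the set of isomorphism classes of minimal QH lattices of dimension $N$ and Hall fraction $\sigma$.

Every lattice is, in a unique way, an orthogonal sum of indecomposable sublattices,$^5$ its *components*. Indecomposable QH lattices describe *elementary* fluids. The problem is thus *to decide for which $\sigma$ and $N$ the set $\mathcal M_N(\sigma)$ contains an indecomposable lattice.*

**Earlier Results.** Fröhlich, Studer and Thiran$^{1,2}$ listed the minimal indecomposable QH lattices with $1/7\le\sigma\le3$, $n\le12$ and $d\le17$, up to a dimension $N_*(\sigma)$ set by the tables of Conway and Sloane.$^6$ In higher dimensions their list covers the maximally symmetric lattices. They also found the necessary conditions $N\equiv n \pmod 2$ and, for odd $n$, $N\equiv n\pmod 4$. Refs. 3 and 4 introduce the shift maps $1/\sigma\mapsto1/\sigma+2p$ and classify further low-dimensional or highly symmetric lattices. (The "$L$-minimality" used there is a different condition from ours.)

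It has since been understood that a bulk phase corresponds to a genus of lattices and an edge phase to an individual lattice.$^7$ For odd $d$, the bulk order with the fewest anyons is unique.$^8$ These results do not say whether an indecomposable lattice exists.

On the arithmetic side, indecomposable lattices of prescribed rank and determinant were constructed in Refs. 9 and 10. Brandhorst, Sonel and Veniani$^{11}$ showed, with computer assistance, that every genus of rank at least 14 contains a lattice without unit vectors. In our problem the lattice must in addition carry a charge vector of exactly prescribed norm.

We solve the problem for all numerators and denominators when $\sigma<2$ and $N\ge6$, when $\sigma<4/3$ and $N=5$, and when $N\ge14$. The method is to join components by means of Kneser's neighbours$^9$ while keeping $Q$ fixed. No machine computation is used.

## 2. CLASSIFICATION OF HALL FRACTIONS AND DIMENSIONS

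We begin by describing all minimal lattices, decomposable or not. This is an application of Nikulin's theory.$^{12}$ The congruence (2) is an explicit form of the known Gauss-sum relation between anyon statistics and central charge.$^7$

**Theorem 1.** *The set $\mathcal M_N(n/d)$ is empty for even $d$. For odd $d$ it is in bijection with the classes of pairs $(L,g)$, where $L$ is an even lattice of rank $N-1$ and determinant $n$, and $g$ is a generator of $L^*/L$ with*
$$g^2\equiv 1-d/n \pmod 2 . \tag{1}$$
*If it is non-empty, then, in terms of the Jacobi symbol,*
$$N\equiv 3+(n-1)\,d-2\left(\frac nd\right)\pmod 8 . \tag{2}$$
*For $N\ge3$ this condition is also sufficient.*

Our main result says when one of these lattices is indecomposable.

**Theorem 2.** *Let $d$ be odd, let (2) hold, and assume one of the following:*

**(H1)** $\sigma<4/3$ *and* $N\ge5$;

**(H2)** $\sigma<2$ *and* $N\ge6$;

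**(H3)** $N\ge14$.

*Then a minimal indecomposable QH lattice with Hall fraction $\sigma$ and dimension $N$ exists if and only if none of the following holds:*

**(E1)** $n=1$;

**(E2)** $(n,N)=(2,10)$ *or* $(3,11)$;

**(E3)** $(\sigma,N)$ *is one of the ten pairs in Table 1.*

**Table 1.** The sporadic exceptions. Each comes from a weight of norm $\tau$ of a root lattice of rank $N-1$, through $\sigma=(1+2\tau)/(1+\tau)$. Fundamental weights are numbered as in Ref. 13.

| $N$ | $\sigma$ | root lattice | weight | $\tau$ |
|---|---|---|---|---|
| 6 | 16/11 | $A_5$ | $\omega_1$ | 5/6 |
| 6 | 40/23 | $A_5$ | $\omega_1+\omega_4$ | 17/6 |
| 6 | 14/9 | $D_5$ | $\omega_5$ | 5/4 |
| 6 | 30/17 | $D_5$ | $\omega_1+\omega_5$ | 13/4 |
| 7 | 11/7 | $E_6$ | $\omega_1$ | 4/3 |
| 7 | 23/13 | $E_6$ | $\omega_3$ | 10/3 |
| 8 | 8/5 | $E_7$ | $\omega_7$ | 3/2 |
| 8 | 16/9 | $E_7$ | $\omega_2$ | 7/2 |
| 9 | 5/3 | $E_8$ | $\omega_8$ | 2 |
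| 9 | 9/5 | $E_8$ | $\omega_1$ | 4 |

The dimension bounds in (H1) and (H3) cannot be lowered. There is no indecomposable lattice for $(\sigma,N)=(16/21,4)$ or $(5,13)$, although both pairs satisfy (2).

**Corollary.** *Every odd-denominator Hall fraction is realized by a minimal indecomposable QH lattice. The least dimension needed is at most 12 for $\sigma\le1$, at most 17 for $\sigma<2$, and at most 21 in general. These bounds are attained at $\sigma=16/21$, $5/3$ and $5$, respectively.*

For example, the least dimensions at $\sigma=10/17,\ 7/11,\ 4/13$ and $5/13$ are $6,7,8$ and $9$. At each of these fractions, the other possible dimensions are exactly those obtained by adding multiples of 8. These are statements about universality classes. We do not address which of them a given sample realizes.

Outside the range of Theorem 2 we prove finiteness, but we do not obtain an explicit list.

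**Theorem 3.** *For every $s>0$, there are only finitely many pairs with $\sigma\le s$, $d$ odd and $N\ge3$, other than (E1) and (E2), which satisfy (2) but admit no minimal indecomposable QH lattice.*

The choice $s=3$ covers the whole range of conductivities considered in Ref. 1.

## 3. NEUTRAL SUBLATTICES AND NEIGHBOURS

**Proof of Theorem 1.** Let $(\Gamma,Q)$ be minimal. If $kQ\in\Gamma$, then $k\sigma\in\mathbb Z$. Hence $Q$ generates $\Gamma^*/\Gamma$, which is cyclic of order $d$. The vector $dQ\in\Gamma$ has norm $dn$ and charge $n$. Thus $dn\equiv n\pmod 2$, and $d$ is odd.

The neutral sublattice $L=\Gamma\cap Q^\perp$ is even, and $\det L=Q^2\det\Gamma=n$. A vector of charge 1 has the form $g+Q/\sigma$, where $g\in L^*$ is well defined modulo $L$. Its norm is odd, which gives (1), and (1) shows that $g$ has order $n$. Conversely, given $(L,g)$, choose $h\perp L$ of norm $d/n$ and set $\Gamma=L+\mathbb Z(g+h)$ and $Q=\sigma h$. This inverts the construction.

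For odd $d$, the map $k\mapsto k^2(1-d/n)\bmod 2$ is a non-degenerate quadratic form on $\mathbb Z/n$. The reciprocity law for quadratic Gauss sums and Gauss's evaluation$^{14}$ give
$$\sum_{k \bmod n}e^{\pi i k^2(1-d/n)}=\sqrt{\frac nd}\;e^{\pi i(nd-1)/4}\sum_{k\bmod d}e^{\pi i n(d+1)k^2/d}=\sqrt n\left(\frac nd\right)e^{\pi i(n-1)d/4}.$$
By Milgram's formula,$^5$ the left side equals $\sqrt n\,e^{\pi i(N-1)/4}$ whenever $L$ exists. This is (2). An even lattice with prescribed signature and discriminant form exists if Milgram's condition holds and the rank exceeds the minimal number of generators of the discriminant group (Ref. 12, Corollary 1.10.2). This applies when $N-1\ge2$. ∎

**Reduction Modulo 2.** Let $M$ be an integral lattice of rank $m$ and odd determinant, and put $\bar M=M/2M$. The elements of $\bar M$ will be called *classes*. Their norms are defined modulo 4. Their scalar product is defined modulo 2 and is non-degenerate. The *characteristic class* $\chi$ is determined by $(\chi,x)\equiv x^2\pmod2$. We use two standard facts.

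**(F1)** One has $\left|\sum_{x\in\bar M}i^{x^2}\right|=2^{m/2}$. Hence, if $M$ is odd, each residue modulo 4 is the norm of at least $2^{m-2}-2^{m/2-1}$ classes. If $M$ is even, then $m$ is even, and each of $0,2$ is the norm of at least $2^{m-1}-2^{m/2-1}$ classes.

**(F2)** On the space $V$ of classes of even norm, $q(x)=x^2/2\bmod2$ is a quadratic form whose bilinear form has radical $V\cap\{0,\chi\}$. A vector with $q=0$ is called *singular*. In a non-degenerate quadratic space of dimension $2k$ over $\mathbb F_2$, every maximal totally singular subspace has dimension at least $k-1$. For $k\ge2$ the singular vectors span the space, and so do the non-singular ones. For $k=1$ the space is either hyperbolic or has no non-zero singular vector.

Now take $M=\Gamma\in\mathcal M_N(\sigma)$. Then $\chi$ is the class of $dQ$, and $\chi^2\equiv n\equiv N\pmod 2$. Call a class $v$ *admissible* if $v^2\equiv0\pmod4$ and $v\ne0,\chi$.

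**(F3)** For $N\ge5$ the admissible classes span $V$.

For odd $N$ this follows from (F2). For even $N$, write $V=V_0\oplus\{0,\chi\}$. The non-zero singular vectors of $V_0$ span $V_0$, and $\chi+y$ is admissible for any non-zero $y\in V_0$ with $q(y)=q(\chi)$.

**Neighbours with the Same Charge Vector.** Let $v$ be admissible. Since $Q$ is primitive, $L$ maps onto $V$, so we may represent $v$ by a vector of $L$. Since $v\neq0,\chi$, there is $y\in L$ with $(v,y)$ odd. Replacing $v$ by $v+2y$ if necessary, we arrange that $v^2\equiv0\pmod 8$. Put
$$\Lambda=\{x\in\Gamma:(x,v)\text{ is even}\},\qquad \Gamma'=\Lambda+\mathbb Z\,\tfrac v2 .$$
The *neighbour* $\Gamma'$ is integral and has determinant $d$. The vector $v/2$ is neutral and has even norm. If $x\in\Gamma$ has charge 1, then $x$ or $x+y$ lies in $\Lambda$. Therefore $(\Gamma',Q)\in\mathcal M_N(\sigma)$.

Write $v=\sum v_i$ according to the components $\Gamma_i$. The *support* of $v$ is the sum $\Gamma_S$ of those $\Gamma_i$ for which $v_i\notin2\Gamma_i$. Passing to $\Gamma'$ replaces $\Gamma_S$ by a lattice $\Gamma'_S$ and leaves the other components unchanged.

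**Lemma 1.** *Let $\Gamma=A\oplus B\in\mathcal M_N(\sigma)$. Suppose that $B$ is even, that $Q$ does not vanish on $B$, and that $\bar B$ has a non-zero singular class. Then $\mathcal M_N(\sigma)$ contains a lattice $A\oplus B'$ with $B'$ odd.*

*Proof.* The projection of $Q$ to the span of $B$ is $2R$, with $0\neq R\in B^*$. By Hensel's lemma $B\otimes\mathbb Q_2$ is isotropic, so it is spanned by isotropic vectors. Choose a primitive isotropic $f\in B\otimes\mathbb Z_2$ with $(R,f)\ne0$, and let $k$ be the 2-adic valuation of $(R,f)$. Complete $f$ to a hyperbolic pair $f,f'$.

Replace this pair by $2^{-k}f,\,2^kf'$, leaving its complement and all other primes unchanged. This gives an even lattice $B_1$ with $R\in B_1^*$. Since $A$ is odd, $Q$ remains primitive, and $A\oplus B_1\in\mathcal M_N(\sigma)$. The class of $2^{-k}f$ is admissible. The corresponding neighbour is $A\oplus B'$, where $B'$ contains a vector $b/2$ whose charge $(R,b)$ is odd. Thus $B'$ is odd. ∎

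**Rotations of Order Three.** We write $A_2(c)$ for $A_2$ with its scalar product multiplied by $c$.

**Lemma 2.** *Let $M$ be an integral lattice of rank $m$ such that the odd part of $M^*/M$ is cyclic. Suppose that an isometry $\phi$ has characteristic polynomial $(t^2+t+1)(t-1)^{m-2}$ modulo 2. Then some power $\rho=\phi^{2^j}$ rotates a plane $W$ by $2\pi/3$ and fixes $W^\perp$. Moreover $P=M\cap W\cong A_2(c)$, where $c$ is a power of 2, $c^{-1}P\subset M^*$, and $c^2$ divides $\det M$.*

*Proof.* Choose $j$ so that $\rho$ has odd order. Its characteristic polynomial modulo 2 is that of $\phi$. For odd $k>1$, the cyclotomic value $\Phi_k(1)$ is odd. The characteristic polynomial of $\rho$ is therefore $(t^2+t+1)(t-1)^{m-2}$ over $\mathbb Z$.

The lattice $P$ has rank one over the Eisenstein integers, so $P\cong A_2(c)$ for an integer $c$. Since $(1-\rho)M\subset P$, the projection of $M$ to $W$ lies in $(1-\rho)^{-1}P=cP^*$. Hence $c^{-1}P\subset M^*$, and $(\mathbb Z/c)^2$ embeds in $M^*/M$. The remaining claims follow. ∎

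Let $M$ be an orthogonal summand of a minimal QH lattice. Call a class $x\in\bar M$ of norm 2 modulo 4 *reflective* if some isometry of $M$ induces the transvection $y\mapsto y+(y,x)x$ on $\bar M$.

**(F4)** If $x$ and $x'$ are reflective and $(x,x')$ is odd, then $x$ contains a root.

Indeed, Lemma 2 applies to the product of the two isometries, and $c=1$ because $\det M$ is odd. The rotation has no non-zero fixed vector on $P/2P$. So $P/2P$ is the plane spanned by $x$ and $x'$.

**Joining Components.** Call a class *short* if it contains a vector $e+w$ with $e,w\in\Gamma$, $e^2=1$, $w^2=3$ and $e\perp w$. Vectors of odd norm have non-zero charge, so Bessel's inequality gives:

**(F5)** If $\Gamma$ has a short class, then $\sigma\ge4/3$. If $\Gamma\supset\mathbb Z^2$, then $\sigma\ge2$.

Let $s_i$ be the isometry equal to $-1$ on $\Gamma_i$ and to $+1$ on the other components.

**Lemma 3.** *Let $v$ be admissible, with at least two components in its support.*

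*(a) Suppose that some $v_i$ has odd norm and that $v$ is not short. Then $\Gamma'_S$ has no component of rank one. If $\Gamma_S\not\supset\mathbb Z^2$, then $\Gamma'_S$ is indecomposable.*

*(b) Suppose that all $v_i$ have even norm and that $\Gamma'_S$ is decomposable. Then the support has exactly two components, say $\Gamma_1$ and $\Gamma_2$, and $v_1,v_2$ are reflective. Moreover $\Gamma_S'$ is the sum of two $s_1$-invariant lattices, on neither of which $s_1$ is $\pm1$. Each of them is either $\mathbb Z^2$ or indecomposable of rank at least 2.*

*Proof.* We shall use only that the discriminant groups are cyclic of odd order, so we drop the subscript $S$.

The roles of $\Gamma$ and $\Gamma'$ are symmetric: $\Gamma$ is obtained from $\Gamma'$ using $v'=2y$, for any $y\in\Gamma\setminus\Lambda$. The support of $v'$ is all of $\Gamma'$, because a component outside it would be a summand of $\Gamma$ contained in $\Lambda$.

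The 2-part of $\Lambda^*/\Lambda$ is $(\Gamma+\Gamma')/\Lambda\cong(\mathbb Z/2)^2$. Its subgroups of order two correspond to $\Gamma$, $\Gamma'$ and a third lattice $\Gamma''$. Each $s_i$ preserves $\Lambda$, and $s_i(v/2)=v/2-v_i$. Thus $s_i$ preserves $\Gamma'$ if $v_i^2$ is even, and exchanges $\Gamma'$ with $\Gamma''$ if $v_i^2$ is odd.

Given a non-trivial splitting $\Gamma'=A'\oplus B'$, let $\pi$ be the projection onto the span of $A'$, and put $s'=1-2\pi$.

*Claim.* If $s'$ preserves $\Gamma$, then $\Gamma=A\oplus B$ with $s'$-invariant summands, each indecomposable or equal to $\mathbb Z^2$. The parts $v_A,v_B$ of $v$ have norm 2 modulo 4, and $s'$ induces the corresponding transvections on $\bar A$ and $\bar B$.

To prove this, let $T$ be the self-adjoint map induced by $s'-1$ on $\bar\Gamma$. If $T=0$, then $\pi$ projects onto a sum of components of $\Gamma$. But $\pi(v/2)\in\Gamma'$ implies $\pi v\equiv0$ or $v$ modulo $2\Gamma$, contradicting the fact that $v$ has full support. Hence $T\ne0$.

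Next, $(s'-1)\Lambda\subset2\Gamma'=2\Lambda+\mathbb Zv$, so $T$ maps the hyperplane $v^\perp$ into $\{0,v\}$. Therefore $T$ has rank at most 2. Its image contains $v$: this is clear if $T(v^\perp)\ne0$, and follows from self-adjointness otherwise.

The involution $s'$ permutes the components of $\Gamma$. Each orbit contributes at least 1 to the rank of $T$, because $v$ has full support. Two exchanged components are isomorphic, hence unimodular by cyclicity. Their common rank is at most the rank of $T$, so both are $\mathbb Z$. A single orbit would thus give $\Gamma=\mathbb Z^2$ and $v^2\equiv2\pmod 4$. So there are exactly two orbits, with sums $A$ and $B$.

On $\bar A$ the map $T$ is self-adjoint of rank one with image spanned by $v_A$. Hence $Tx=(x,v_A)v_A$. Since $s'$ preserves norms, $v_A^2\equiv2\pmod4$. The same holds for $B$, and the claim is proved.

(a) Let $v_i^2$ be odd, and suppose that $\Gamma'=A'\oplus B'$. Assume first that $s'$ does not preserve $\Gamma$. Then $s_is'$ permutes $\Gamma,\Gamma',\Gamma''$ cyclically. In the filtration
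$$\Lambda\supset2(\Gamma+\Gamma')\supset2\Lambda$$
it acts trivially on the first quotient and with order 3 on the second. Lemma 2 applies to $\Lambda$ and gives $P\cong A_2(c)$ with $c=1$ or $2$.

If $c=1$, then $P$ splits off over $\mathbb Z_2$. The rotation $\rho$ would then act trivially on the 2-part of $\Lambda^*/\Lambda$, which is false. Hence $c=2$, and the unit vectors of $\frac12P$ represent the three non-zero elements of $(\Gamma+\Gamma')/\Lambda$. Choose unit vectors $e\in\Gamma$ and $e'\in\Gamma'\setminus\Lambda$ with $(e,e')=1/2$. Then $2e'=e+(2e'-e)$ represents $v$, so $v$ is short, contrary to hypothesis.

Thus $s'$ preserves $\Gamma$, and by the claim $T$ has rank 2. Since $T$ is induced by both $s'-1$ and $s'+1$, the lattices $A'$ and $B'$ have rank at least 2. Since $v_A$ and $v_B$ have even norm while $v_i$ does not, one of $A,B$ is $\mathbb Z^2$. This proves (a).

(b) Here $s_1$ preserves $\Gamma'$. The claim, with $\Gamma$ and $\Gamma'$ interchanged, gives a splitting $\Gamma'=A'\oplus B'$ with the stated properties, in which $v'_{A'}$ has even norm. The associated $s'$ therefore preserves $\Gamma$, and we apply the claim again. A summand $\mathbb Z^2$ of $\Gamma$ is excluded because all $v_i^2$ are even. ∎

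## 4. CONSTRUCTION OF ELEMENTARY FLUIDS

Throughout this section, $d$ is odd, (2) holds, and one of (H1)–(H3) holds. We call a lattice *good* if it has no component of rank one. The existence part of Theorem 2 follows from Propositions 1 and 2.

**Proposition 1.** *If $\mathcal M_N(\sigma)$ contains a good lattice but no indecomposable one, then (E2) holds.*

*Proof.* Choose a good $\Gamma$ with the fewest components. By Lemma 3(a), no admissible class has a part $v_i$ of odd norm. By (F3), only one component is odd. Thus $\Gamma=B\oplus C$, where $B$ is an even component and $C$ is odd of rank at least 2.

Let $y\in\bar B$ and $x\in\bar C$ be non-zero, with $x^2+y^2\equiv0\pmod4$. Then $x+y$ is admissible. By the choice of $\Gamma$, the corresponding $\Gamma'_S$ is decomposable. Lemma 3(b) shows that $x$ and $y$ have norm 2 modulo 4 and are reflective.

In particular, $\bar B$ and $\bar C$ do not both contain non-zero singular classes. By (F1),
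$$\operatorname{rank}B=2\qquad\text{or}\qquad\operatorname{rank}C\le3. \tag{3}$$
Both spaces contain classes of norm 2. This follows from (F1), except when $C$ has rank 2. In that case $B$ has rank at least 4, so the non-zero even class of $\bar C$ cannot be singular. Consequently *every* class of norm 2 in $\bar B$ or in $\bar C$ is reflective.

Suppose that $B$ or $C$ has rank $m\ge12$. By (F2) and (F4), each of its non-characteristic classes of norm 2 contains a root. It then has at least $2^{m-2}-2^{m/2-1}-1>2m^2$ pairs of roots. This is more than any simply laced root system of rank at most $m$ has. Hence $\operatorname{rank}B\le10$ and $\operatorname{rank}C\le11$. By (3), $N\le13$, and so $\sigma<2$. Every root is then neutral, since its charge is even and at most $\sqrt{2\sigma}$ in modulus.

*Case 1: $\bar B$ is a hyperbolic plane.* Then $\bar C$ has no non-zero singular class. So $C$ has rank 3 and is indecomposable, $N=5$, and $\sigma<4/3$. By (F3), (F5) and Lemma 3(a), any member of $\mathcal M_5(\sigma)$ consisting of exactly two odd components has an indecomposable neighbour. It suffices to produce such a member.

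A summand on which $Q$ vanishes is unimodular, because $Q$ generates $\Gamma^*/\Gamma$. Hence $Q$ does not vanish on the even binary lattice $B$. Lemma 1 gives $C\oplus B'$ with $B'$ odd, and we are done unless $B'=\mathbb Zf_1\oplus\mathbb Zf_2$.

In that case $f_1^2f_2^2=\det B\equiv3\pmod4$. Take a non-characteristic class $x\in\bar C$ of odd norm. One of the classes $x+f_i$ is admissible, and it joins $C$ and $\mathbb Zf_i$ into a single component. This component is odd, because $x+f_i$ is not characteristic on its support. So Case 1 does not occur.

*Case 2: $\bar B$ is not a hyperbolic plane.* The classes of norm 2 span $\bar B$, so by (F4) each contains a root. Hence $Q$ vanishes on $B$, and $B$ is even unimodular of rank at most 10. Thus $B=E_8$. Moreover $C$ has rank 2 or 3, and $\bar C$ has no non-zero singular class.

If $C$ has rank 3, its three non-zero even classes have norm 2 and odd mutual products. By (F4), $C\supset A_2$. Then $L=E_8\oplus A_2$, and $(n,N)=(3,11)$.

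If $C$ has rank 2, take the neighbour $\Gamma'$ along a class $x+y$ as above. By Lemma 3(b) and (F5), it is good and has two components. The preceding argument applies to it, so one component is a neutral lattice $E'\cong E_8$.

Let $s$ be $-1$ on $B$ and $+1$ on $C$. By Lemma 3(b), $s$ preserves $E'$ and is not $\pm1$ there. Its fixed space in $E'\otimes\mathbb R$ must be the line $(C\otimes\mathbb R)\cap Q^\perp$. So $-s$ is a reflection of $E'$, and this line contains a root $\alpha\in\Gamma'$.

If $\alpha\notin\Lambda$, then $2\alpha\in C$ would represent $x+y$, which is impossible since $y\neq0$. Hence $\alpha\in\Gamma$, $L=E_8\oplus A_1$, and $(n,N)=(2,10)$. ∎

**The Origin of the $ADE$ Exceptions.** The next lemma describes the lattices to which an integer channel cannot be joined. Its proof uses the substitution $K\mapsto K-Q^TQ$ on Gram matrices, the odd counterpart of the shift maps of Ref. 3.

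**Lemma 4.** *Let $\Gamma=\mathbb Ze\oplus\Gamma_0\in\mathcal M_N(\sigma)$, with $e^2=1$, $\sigma<2$, and $\Gamma_0$ odd of rank $m\ge5$. Suppose that every class of norm 3 in $\bar\Gamma_0$, other than the characteristic class $\chi_0$, contains a vector of norm 3. Then either (E3) holds, or $(\sigma,N)=(64/35,6)$ and $\Gamma_0$ is decomposable.*

*Proof.* The restriction of $Q$ to $\Gamma_0$ has norm $\sigma-1<1$. So vectors of norm 3 in $\Gamma_0$ have charge $\pm1$. Let $M$ be the group $\Gamma_0$ with the form
$$[x,y]=(x,y)-Q(x)Q(y).$$
It is even and positive definite, with determinant $2d-n$. With respect to this form, the functional $Q$ has norm
$$\tau=\frac{\sigma-1}{2-\sigma}=\frac{n-d}{2d-n}. \tag{4}$$
The last fraction is reduced, so *the denominator of $\tau$ equals $\det M$*.

In this proof, $q(x)=[x,x]/2\bmod2$. The radical of $\bar M$ is zero for even $m$. For odd $m$ it is $\{0,\chi_0\}$, and $Q(\chi_0)$ is odd. Let $\Omega$ be the set of non-radical classes with $Q(x)=q(x)=1$. It is non-empty by (F1). By hypothesis, each class in $\Omega$ contains a root of $M$ of charge 1. Let $R$ be the lattice generated by these roots.

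*$R$ has odd index in $M$.* Otherwise a non-zero functional $\lambda\ne Q$ on $\bar M$ vanishes on $\Omega$. On the affine space $\{Q=\lambda=1\}$, of dimension $m-2\ge3$, the function $q$ then vanishes except perhaps at $\chi_0$. A quadratic polynomial in at least three variables over $\mathbb F_2$ has an even number of zeros, so $q$ vanishes on the whole affine space. The bilinear form therefore vanishes on a subspace of $\ker Q$ of dimension $m-2>m/2$. This is impossible, by the description of the radical. In particular $\bar R=\bar M$.

*$R$ is irreducible.* Suppose that $R=R_1\oplus R_2$. Then $\Omega\subset\bar R_1\cup\bar R_2$, and $\Omega$ meets both parts. Put $K_i=\bar R_i\cap\ker Q$. A non-zero singular vector of $K_i$, added to an element of $\Omega$ in the other part, would give an element of $\Omega$ in neither part. So $K_i$ has no such vector, and $\operatorname{rank}R_i\le3$.

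We may assume that $R_1$ has rank 3 and $R_2$ has rank at least 2. The plane $K_1$ is non-degenerate, so $q$ is not constant on $\bar R_1\setminus K_1$. Choose $x$ there with $q(x)=0$, and choose $0\ne y\in K_2$. Then $x+y\in\Omega$ lies in neither part, a contradiction.

*$M$ is one of $A_5,D_5,E_6,E_7,E_8$.* The case $R=D_6$ is excluded by its two-dimensional radical. In $A_m$ with $m\ge6$, or $D_m$ with $m\ge7$, consider the vectors with six standard coordinates $\pm1$ and the others zero. They generate $R$, so one of them has odd charge. Its class lies in $\Omega$ but contains no root. This leaves the five lattices named. Their determinants have no odd square factor greater than 1, so $M=R$.

A class contains at most one pair of roots, so every root of odd charge has charge $\pm1$. Choose simple roots of non-negative charge. Since the roots of charge 1 generate $M$, the simple roots have charge 0 or 1. The highest root is reached through roots by adding one simple root at a time. As charge 3 does not occur, its charge is at most 2.

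Thus $Q$ is a sum of distinct fundamental weights whose coefficients in the highest root add up to at most 2. Up to diagram symmetry, these weights and their norms are:$^{13}$

- $E_8$: $\omega_8\ (2)$, $\omega_1\ (4)$.
- $E_7$: $\omega_7\ (\frac32)$, $\omega_1\ (2)$, $\omega_2\ (\frac72)$, $\omega_6\ (4)$.
- $E_6$: $\omega_1\ (\frac43)$, $\omega_2\ (2)$, $\omega_3\ (\frac{10}3)$, $\omega_1+\omega_6\ (4)$.
- $D_5$: $\omega_1\ (1)$, $\omega_2\ (2)$, $\omega_3\ (3)$, $\omega_5\ (\frac54)$, $\omega_1+\omega_5\ (\frac{13}4)$, $\omega_4+\omega_5\ (4)$.
- $A_5$: $\omega_1\ (\frac56)$, $\omega_2\ (\frac43)$, $\omega_3\ (\frac32)$, $\omega_1+\omega_2\ (\frac72)$, $\omega_1+\omega_3\ (\frac{10}3)$, $\omega_1+\omega_4\ (\frac{17}6)$, $\omega_1+\omega_5\ (2)$, $\omega_2+\omega_3\ (\frac{29}6)$, $\omega_2+\omega_4\ (4)$.

The condition on the denominator of $\tau$ leaves the ten entries of Table 1 and the weight $\omega_2+\omega_3$ of $A_5$, which gives $\sigma=64/35$. In the last case, the roots of charge 1 are $\varepsilon_i-\varepsilon_3$ for $i=1,2$ and $\varepsilon_3-\varepsilon_k$ for $k=4,5,6$. They form a basis, and the two groups are orthogonal for the original form. So $\Gamma_0$ is decomposable. ∎

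**Removing Components of Rank One.**

**Proposition 2.** *If $n>1$ and $\mathcal M_N(\sigma)$ contains no good lattice, then (E3) holds.*

*Proof.* Call a lattice *split* if it has the form $\langle a\rangle\oplus B$ with $B$ even. In a split lattice $Q$ does not vanish on $B$, since otherwise $L=B$ would be unimodular and $n=1$. By Theorem 1 and Lemma 1, non-split lattices therefore exist in $\mathcal M_N(\sigma)$.

Choose a non-split $\Gamma$ with the fewest components of rank one. Denote these by $\mathbb Zf_1,\dots,\mathbb Zf_j$, where $j\ge1$. Note that no $f_i$ represents $\chi$. Call the class $b_k=\chi+f_k$ *bad* if $f_k^2\equiv\sigma\pmod{8\mathbb Z_2}$. Bad classes occur only for odd $N$. They are singular, and two distinct ones have odd scalar product.

We first show:
$$\text{every admissible }v\text{ with }(v,f_i)\text{ odd for some }i\text{ is short or bad.} \tag{5}$$
If $v$ is not short, then by Lemma 3(a) the neighbour has fewer components of rank one, and no new ones. It must be split, say $\Gamma'=\mathbb Zf_k\oplus B'$. Then $\Lambda\cap f_k^\perp$ is even while $\Gamma\cap f_k^\perp$ is odd, so $v=\chi+f_k$. The part of $Q$ along $B'$ lies in $2B'^*$ and has norm in $8\mathbb Z_2$. Hence $\sigma\equiv Q(f_k)^2/f_k^2\equiv f_k^2\pmod 8$, and $v$ is bad.

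*There is a short class.* If no class is bad, this follows from (5) and (F3). Otherwise let $b_1$ be bad. On $V$ we have $(v,b_1)=(v,f_1)$, and translation by $b_1$ changes $q$ wherever this product is odd. So there are $2^{N-3}$ admissible classes with $(v,f_1)$ odd.

If all of them were bad, we would have $2^{N-3}\le j-1\le N-1$. Then $N=j=5$ and all five $b_k$ are bad. This gives $\sigma=\sum_kQ(f_k)^2/f_k^2\equiv5\sigma\pmod 8$, which is impossible for a 2-adic unit $\sigma$.

By (F5), the existence of a short class excludes (H1). Together with Proposition 1, this already proves existence under (H1).

In the other cases, write $\Gamma=\mathbb Ze\oplus\Gamma_0$ with $e^2=1$ and $\Gamma_0$ odd. A short class with $(v,e)$ odd has a representative of norm 4, which we may write as $e+w$ with $w\in\Gamma_0$ and $w^2=3$.

*Case (H3).* By (F3), there is an admissible class having odd product with $e$. Extend it to a maximal totally singular subspace $Z\subset V$. Then
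$$\dim Z\ge\lfloor N/2\rfloor-1 .$$
For odd $N$ this is (F2). For even $N$ with $q(\chi)=0$, apply (F2) to $V/\{0,\chi\}$. For even $N$ with $q(\chi)=1$, note that every totally isotropic subspace of that quotient lifts to a totally singular one.

Half of the elements of $Z$ have odd product with $e$. At most one of these is bad or equal to $\chi$. By (5), the others give at least $2^{\lfloor N/2\rfloor-2}-1$ pairwise non-proportional vectors $w\in\Gamma_0$ of norm 3. Their mutual products are odd, hence equal to $\pm1$.

These vectors span equiangular lines in $\mathbb R^{N-1}$ with angle $\arccos\frac13$. Lemmens and Seidel$^{15}$ proved that $\mathbb R^m$ contains at most $\max(28,2m-2)$ such lines. For $N\ge14$ this is a contradiction.

*Case (H2).* By (F5), the only unit vectors are $\pm e$, so every short class has odd product with $e$. Suppose that $b_k$ is bad for some $f_k\ne\pm e$. The orthogonal complement of $e$ and $f_k$ then has odd rank at least 5. By (F1), it has at least two classes $y$ with $y^2\equiv-f_k^2\pmod4$.

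The classes $f_k+y$ are admissible and have even product with $e$. By (5) they are bad. But the only possible bad class having even product with $e$ is $\chi+e$, a contradiction.

Thus no bad class has odd product with $e$. Applying (5) to the classes $e+y$ with $y\in\bar\Gamma_0$, we obtain the hypothesis of Lemma 4.

It remains to exclude $(\sigma,N)=(64/35,6)$. The pair $(29/35,5)$ satisfies (2) and (H1), so there is an indecomposable $\Gamma_1\in\mathcal M_5(29/35)$. The lattice $\mathbb Z\oplus\Gamma_1\in\mathcal M_6(64/35)$ is non-split and has $j=1$. We may take it as our $\Gamma$, and Lemma 4 then says that $\Gamma_1$ is decomposable. This contradiction completes the proof. ∎

## 5. THE EXCEPTIONAL CASES

We now show that (E1)–(E3) admit no indecomposable lattice. We use the following facts from Kneser's classification.$^9$ The odd unimodular lattices of rank $k\le11$ are $\mathbb Z^k$ and, for $k\ge9$, $E_8\oplus\mathbb Z^{k-8}$. No unimodular lattice of rank 13 is indecomposable. Recall also that a unimodular sublattice of an integral lattice is an orthogonal summand.

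**The Infinite Families.** In case (E1), $L$ is unimodular and splits off. This is the uniqueness of the Laughlin fluids noted in Ref. 1.

In case (E2), the congruence (2) forces $d\equiv1\pmod{2n}$. By Theorem 1, the possible lattices $L$ are the same as for $d=1$. For $d=1$, the lattice $\Gamma$ is $\mathbb Z^{n+8}$ or $E_8\oplus\mathbb Z^n$. The vector $Q$ has norm $n$ and an odd coordinate along every summand $\mathbb Z$. So the second lattice occurs, with $Q\perp E_8$. Hence $L\supset E_8$ for every such $d$.

**The Sporadic Cases.** Let $C$ be an integral lattice whose discriminant group is cyclic of order $d$, with a generator of norm $-\sigma$ modulo 1. Gluing this generator to $Q$ exhibits $\Gamma$ as the orthogonal complement of $C$ in an odd unimodular lattice $U$. Since $\Gamma$ is odd, $C$ contains no characteristic vector of $U$.

Let $C_k$ have Gram matrix $\begin{pmatrix}2&1\\1&k\end{pmatrix}$. Its discriminant group has a generator of norm $2/(2k-1)$. Let $J$ be the ternary lattice whose Gram matrix has diagonal entries 3 and all other entries 2. Its discriminant group has a generator of norm $3/7$. Taking suitable multiples of the generators, we may choose:

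| $\sigma$ | 14/9 | 30/17 | 40/23 | 23/13 | 16/11 | 5/3 | 9/5 | 8/5 | 16/9 | 11/7 |
|---|---|---|---|---|---|---|---|---|---|---|
| $C$ | $\langle9\rangle$ | $\langle17\rangle$ | $\langle23\rangle$ | $\langle13\rangle$ | $C_6$ | $\langle3\rangle$ | $\langle5\rangle$ | $C_3$ | $C_5$ | $J$ |
| multiple | 2 | 2 | 11 | 4 | 5 | 1 | 1 | 1 | 1 | 1 |
| rank $U$ | 7 | 7 | 7 | 8 | 8 | 10 | 10 | 10 | 10 | 10 |

It suffices to show that $C$ is orthogonal to a unit vector or to a summand $E_8$ of $U$.

A vector of $\mathbb Z^k$ without zero coordinates has norm $k$ plus a sum of numbers from $3,8,15,\dots$. In the first four columns, the excess $d-k$ is $2,10,16,5$. Only $16=8+8$ has the required form, and the resulting vector is characteristic. So in these four cases some coordinate vanishes. In the fifth column, $C_6\subset\mathbb Z^8$ involves at most $2+6-1=7$ coordinates.

In the last five columns, an embedding in $\mathbb Z^{10}$ involves at most nine coordinates. So let $U=E_8\oplus\mathbb Z^2$. A vector of norm 3 or 5 either involves only one coordinate of $\mathbb Z^2$ or is orthogonal to $E_8$. This settles $5/3$ and $9/5$.

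Each of $C_3,C_5,J$ is generated by roots and one vector of norm 3 or 5 that is not orthogonal to all of them. The roots lie in $E_8$, because the roots of $\mathbb Z^2$ are characteristic in $U$. Hence $C$ involves only one coordinate of $\mathbb Z^2$. This completes the proof of Theorem 2. ∎

**Sharpness and Proof of the Corollary.** For $(\sigma,N)=(16/21,4)$, take $C=A_2\oplus\langle7\rangle$, using $2/3+4/7\equiv-16/21\pmod1$. Then $U=\mathbb Z^7$. We may place $A_2$ in the first three coordinates in the standard way. The vector of norm 7 is then $(a,a,a,y)$, with $y\in\mathbb Z^4$ and $3a^2+y^2=7$.

If $a=0$, the vector $(1,1,1,0,0,0,0)$ spans a summand of $\Gamma$. If $a=\pm1$, then $y$ has a zero coordinate, since otherwise the vector would be characteristic. In both cases $\Gamma$ is decomposable. The pairs $(5,5)$ and $(5,13)$ are excluded by Kneser's classification.

In any splitting $\Gamma=\Gamma_1\oplus\Gamma_2$, write $d_i=\det\Gamma_i$ and $Q_i^2=n_i/d_i$, where $Q=Q_1+Q_2$. Then
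$$d=d_1d_2,\qquad n=n_1d_2+n_2d_1 . \tag{6}$$
For $N\le8$ there is no neutral summand, so both $n_i$ are positive and $d\le n^2/4$. In particular, for the fractions in (E2) with $d>1$, the lattices of dimension $N=n$ are indecomposable. These exist for $n=3$ by Theorem 1, and for $n=2$ by taking $L=A_1$. For $n=1$ we have the Laughlin lattice $\langle d\rangle$.

For all other fractions, apply Theorem 2 to the solution of (2) in the range $5\le N\le12$, $6\le N\le13$ or $14\le N\le21$, respectively. In case (E3), increase $N$ by 8. This gives the three bounds. They are attained because $16/21$ does not occur for $N=4$, $5/3$ does not occur for $N=1,9$, and $5$ does not occur for $N=5,13$. ∎

**Proof of Theorem 3.** Consider a pair of the kind described in the theorem. By Theorem 2, $N\le13$, and if $N\ge5$ then $\sigma\ge4/3$. If $N\le4$, then $d\le n^2/4$ by (6). In either case $d\le n^2$, so it suffices to bound $n$.

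A genus of even lattices of fixed rank $r\ge2$, with cyclic discriminant group of order $n$, has $n^{(r-1)/2+o(1)}$ classes. To see this, use the mass formula in the form of Ref. 16. The cross terms multiply to $n^{(r-1)/2}$. The other factors at each prime dividing $2n$ lie between positive constants. The remaining Euler product is bounded above and below for $r\ge3$, and is $n^{o(1)}$ for $r=2$ by Siegel's theorem.$^{17}$ Finally, the orders of the isometry groups are bounded in fixed rank.

The lattices $L$ of Theorem 1 form one genus,$^{12}$ and each has $n^{o(1)}$ generators satisfying (1). Hence, uniformly in $d$,
$$|\mathcal M_N(\sigma)|=n^{(N-2)/2+o(1)} . \tag{7}$$

We now count the decomposable members using (6). There are $n^{o(1)}$ choices of $d_1$. The integer $n_1\le sd_1$ is determined modulo $d_1$, so it has at most $s+1$ values, and it determines $n_2$.

If $Q_i=0$, then $\Gamma_i=E_8$. Otherwise $Q_i$ is $c_i$ times a primitive vector, where $c_i^2$ divides $n_i$. As in Theorem 1, $(\Gamma_i,Q_i)$ is then determined by $c_i$, an even neutral lattice of determinant $n_i/c_i^2\le n$, and a generator of its discriminant group of norm $c_i-c_i^2d_i/n_i$ modulo 2.

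A summand of rank $N_i$ thus has at most $n^{\max(N_i-2,0)/2+o(1)}$ possibilities. In total there are at most $n^{(N-3)/2+o(1)}$ decomposable lattices. By (7), they do not exhaust $\mathcal M_N(\sigma)$ when $n$ is large. ∎

For $N=3$ this bound is ineffective, and the exceptions do depend on class numbers. Let $n\equiv3\pmod8$, $n>3$, be a prime for which $\mathbb Q(\sqrt{-n})$ has class number one. By Theorem 1, the only minimal three-channel fluid at $\sigma=\frac13+\frac2{n-6}$ is the composite of the two fluids indicated by this sum. An example is $\sigma=163/471$.
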